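# A short proof of the Bellassoued–Le Rousseau Carleman estimate for elliptic transmission problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Carleman estimate of Bellassoued and Le Rousseau for elliptic transmission problems of arbitrary orders with complex coefficients. The main idea is to subtract from the weight a small multiple of the distance to the interface. This leaves the weight unchanged on the interface and makes the conjugated problem elliptic in a given cone of frequencies. The traces can then be estimated by freezing coefficients. No pseudodifferential calculus is used. We also prove that the transmission condition is necessary for the estimate.

## 1. Introduction

### 1.1. The theorem

Let a smooth hypersurface $S\subset\mathbb R^n$ divide a neighbourhood of $x_0\in S$ into two sides $\Omega_1,\Omega_2$. Let $t$ be the distance to $S$, and let $y\in\mathbb R^{n-1}$ be local coordinates, centred at $x_0$, of the nearest point of $S$. Near $x_0$, the coordinates $x=(y,t)$ identify each side with the half-space $\mathbb R^n_+=\{t>0\}$. The hypotheses below involve only principal symbols and Poisson brackets, and a change of coordinates replaces the norms by equivalent ones. We therefore state everything in these coordinates.

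Write $D=-i\partial$. For $k=1,2$, the following are given near $0$ in $\overline{\mathbb R^n_+}$. All operators may have complex coefficients.

* An operator $P_k$ of order $m_k\ge1$, with smooth principal coefficients and bounded measurable lower-order coefficients. Its principal symbol is elliptic: $p_k(x,\xi)\neq0$ for real $\xi\ne0$.
* Operators $T_k^j$, $1\le j\le J$, with smooth coefficients and principal symbols $\sigma_k^j$. The order of $T_k^j$ is $m_k-d_j$, where the integer $d_j\ge1$ does not depend on $k$.
* A smooth real weight $\varphi_k$. We assume $\varphi_1=\varphi_2=:\varphi$ on $\{t=0\}$.

Set
$$
q_k(x,\xi,\tau)=p_k(x,\xi+i\tau\,d\varphi_k(x)),\qquad
b_k^j(x,\xi,\tau)=\sigma_k^j(x,\xi+i\tau\,d\varphi_k(x)),
$$
and $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. The sub-ellipticity condition is:

> **(SE)** For $k=1,2$, we have $d\varphi_k(0)\ne0$, and $\frac1i\{\bar q_k,q_k\}>0$ at every zero $(0,\xi,\tau)$ of $q_k$ with $\xi\in\mathbb R^n\setminus\{0\}$ and $\tau>0$.

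Let $\Sigma$ be the compact half-sphere of all $\omega=(\eta,\tau)\in\mathbb R^{n-1}\times[0,\infty)$ with $|\omega|=1$. Consider the polynomials in $z$
$$
q_k(\omega;z)=q_k(0,(\eta,z),\tau),\qquad b_k^j(\omega;z)=b_k^j(0,(\eta,z),\tau).
$$
By ellipticity, $q_k(\omega;\cdot)$ has degree exactly $m_k$. Let $\kappa_k(\omega;\cdot)$ be its monic factor formed from the roots with $\operatorname{Im}z\ge0$, with their multiplicities. The transmission condition is:

> **(TC)** For every $\omega\in\Sigma$ and all polynomials $f_1,f_2$, there are $c_1,\dots,c_J\in\mathbb C$ such that
> $$f_k\equiv\sum_jc_j\,b_k^j(\omega;\cdot)\pmod{\kappa_k(\omega;\cdot)},\qquad k=1,2.$$

For $\tau\ge1$ we use the $\tau$-dependent norms
$$
\|w\|_s=\sum_{|\alpha|\le s}\tau^{s-|\alpha|}\|D^\alpha w\|_{L^2(\mathbb R^n_+)},\qquad
|w|_s=\big\|(\tau^2+|D_y|^2)^{s/2}\,w|_{t=0}\big\|_{L^2(\mathbb R^{n-1})}.
$$
In the first, $s\ge0$ is an integer; in the second, $s$ is real. Let $\mathcal D_r$ be the set of pairs of smooth functions on $\overline{\mathbb R^n_+}$ supported in $\{|x|<r\}$.

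**Theorem 1** (Bellassoued–Le Rousseau). *Assume (SE) and (TC). There are $r,C>0$ and $\tau_*\ge1$ such that, for all $(u_1,u_2)\in\mathcal D_r$ and $\tau\ge\tau_*$,*
$$
\begin{aligned}
&\sum_{k}\Big(\tau^{-1}\|e^{\tau\varphi_k}u_k\|_{m_k}^2+\sum_{l=0}^{m_k-1}|e^{\tau\varphi}D_t^lu_k|_{m_k-l-1/2}^2\Big)\\
&\qquad\le C\Big(\sum_k\|e^{\tau\varphi_k}P_ku_k\|_0^2+\sum_j\big|e^{\tau\varphi}(T_1^ju_1+T_2^ju_2)\big|_{d_j-1/2}^2\Big).
\end{aligned}\tag{1}
$$

This contains the main theorem of [4], Theorem 1.6, in full. In the notation of [4], $J=m=(m_1+m_2)/2$ and $d_j=m-\beta^j$. That paper also assumes that the orders $m_k$ are even and that the families $(T_k^j)_j$ are normal. We do not use these restrictions.

### 1.2. Previous work

The estimate away from boundaries and interfaces is due to Hörmander [7, Chapter 8]. General boundary conditions were treated by Tataru [13] and by Bellassoued and Le Rousseau [3]. Second-order transmission problems were treated by Bellassoued [2], Le Rousseau and Robbiano [10], and Le Rousseau and Lerner [9].

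To my knowledge, the only existing proof of Theorem 1 is that of [4]. It uses the tangential pseudodifferential calculus with a parameter, a rank formulation of (TC) and its stability, and a microlocal Gårding inequality for interface quadratic forms. It also imports three results from [3]:

* a factorization of the conjugated symbols that is smooth in $(x,\eta,\tau)$;
* a microlocal estimate for the factor whose roots lie in the lower half-plane;
* a commutator estimate on the half-space, with its boundary quadratic forms.

Later treatments of boundary problems, such as [8, 11], also rely on microlocal calculus and quadratic forms. Di Cristo, Francini, Lin, Vessella and Wang [5] avoid pseudodifferential calculus and allow Lipschitz coefficients, but treat real second-order operators with particular weights. The extension of their result to complex coefficients [6] uses Theorem 1 as an input.

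### 1.3. What is new

The main contribution is the proof in Sections 2–4. Apart from elementary Fourier analysis, its only external input is the Sobolev trace theorem. As in [3, 4], we estimate the volume norm and the traces separately, but both steps are done differently.

1. **Traces.** We replace $\varphi_k$ by $\varphi_k-\varepsilon t$. This moves the real roots into the upper half-plane and turns (TC) into a lower bound for an ordinary differential operator on the half-line. A lower bound survives small perturbations. So the roots never have to be followed as the parameters vary, and no operator has to be factorized.
2. **Volume norm.** We subtract a lifting of the traces, which leaves only the interior estimate to prove. No integration by parts produces a boundary term.

The individual tools are classical. The interior commutator argument is Hörmander's, and we include its proof. Lifting boundary data and shifting characteristic roots by an exponential factor are standard devices. Passing from the half-line to the half-space by Plancherel's theorem and freezing coefficients is the usual method for elliptic problems with a parameter [1]. The new observation is that, after the change of weight, these tools suffice for Theorem 1.

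Section 5, which is not needed for Theorem 1, proves a converse.

**Theorem 2.** *If (1) holds for some $r,C,\tau_*$, then (TC) holds.*

This answers the question raised in [4, §1.7.1], for the estimate (1) with its trace terms. A sharpness result for real second-order operators is in [9]. The estimates with two large parameters in [4] are not considered here.

## 2. Reduction to two estimates

Constants never depend on $\tau\ge1$ or on the functions being estimated. The norm on a product space is the sum of the norms of the components. Fix $\theta\in C_c^\infty(\{|x|<2\})$ with $0\le\theta\le1$ and $\theta=1$ for $|x|\le1$, and put $\theta_r(x)=\theta(x/r)$.

An *operator of degree at most $l$* is a finite sum of terms $a(x)\tau^\gamma D^\alpha$ with $\gamma+|\alpha|\le l$ and $a$ smooth. Only the coefficients near $0$ will matter, so we may take them bounded with all their derivatives. Such an operator $R$ satisfies $\|Rw\|_s\le C\|w\|_{s+l}$. Also, $\|w\|_{s-1}\le\tau^{-1}\|w\|_s$.

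For $v=(v_1,v_2)$ in $E=H^{m_1}(\mathbb R^n_+)\times H^{m_2}(\mathbb R^n_+)$, put
$$
\|v\|_E=\sum_k\|v_k\|_{m_k},\qquad |v|_\partial=\sum_k\sum_{l<m_k}|D_t^lv_k|_{m_k-l-1/2}.
$$
Writing coefficients to the left of derivatives, define
$$
\mathcal Av=\Big(\big(q_k(x,D,\tau)v_k\big)_k,\ \Big(\sum_kb_k^j(x,D,\tau)v_k\big|_{t=0}\Big)_j\Big),
$$
and measure it in the norm
$$
\|(f,g)\|_F=\sum_k\|f_k\|_0+\sum_j|g_j|_{d_j-1/2}.
$$

The trace theorem [12, Chapter 1] says that, for an integer $s\ge1$, the map
$$
H^s(\mathbb R^n_+)\to\prod_{l<s}H^{s-l-1/2}(\mathbb R^{n-1}),\qquad w\mapsto(D_t^lw|_{t=0})_{l<s},
$$
is bounded and has a bounded right inverse. Its kernel is $H_0^s$, the closure of $C_c^\infty(\mathbb R^n_+)$. Hence
$$
|w|_{s-1/2}\le C\|w\|_s,\tag{2}
$$
and every $v\in E$ can be written
$$
v=v^0+v^1,\qquad v^0\in H_0^{m_1}\times H_0^{m_2},\qquad\|v^1\|_E\le C|v|_\partial.\tag{3}
$$
The constants are independent of $\tau$, because the dilation $x\mapsto\tau x$, applied to each component, reduces both statements to the case $\tau=1$.

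We shall prove the following two estimates for $v\in\mathcal D_r$, with $r$ small and $\tau$ large.

**Proposition A.** *Under (SE),* $\quad\tau^{-1/2}\|v\|_E\le C\big(\|\mathcal Av\|_F+|v|_\partial\big)$.

**Proposition B.** *Under (TC),* $\quad|v|_\partial\le C\big(\|\mathcal Av\|_F+\tau^{-1}\|v\|_E\big)$.

**Proof of Theorem 1.** Put $v_k=e^{\tau\varphi_k}u_k$, so that $e^{\tau\varphi_k}Du_k=(D+i\tau\,d\varphi_k)v_k$. Let $N$ be the sum of the unsquared norms on the right of (1).

The operator $e^{\tau\varphi_k}P_ke^{-\tau\varphi_k}$ differs from $q_k(x,D,\tau)$ by terms of degree at most $m_k-1$ with bounded coefficients. The operator $e^{\tau\varphi_k}T_k^je^{-\tau\varphi_k}$ differs from $b_k^j(x,D,\tau)$ by terms of degree at most $m_k-d_j-1$ with smooth coefficients. Since $\varphi_1=\varphi_2$ on $\{t=0\}$, (2) gives
$$
\big|N-\|\mathcal Av\|_F\big|\le C\tau^{-1}\|v\|_E.\tag{4}
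$$

By Leibniz's rule, $D_t^lv_k$ is a combination of the functions $e^{\tau\varphi_k}D_t^{l'}u_k$, $l'\le l$. The coefficients are smooth in $x$ and polynomial in $\tau$ of degree at most $l-l'$. The same holds with the two families exchanged. Multiplication by a $C_c^\infty$ function is bounded for $|\cdot|_s$, uniformly in $\tau$. Thus
$$
C^{-1}|v|_\partial\le\sum_k\sum_{l<m_k}|e^{\tau\varphi}D_t^lu_k|_{m_k-l-1/2}\le C|v|_\partial.\tag{5}
$$

Propositions A and B and (4) give
$$
\tau^{-1/2}\|v\|_E+|v|_\partial\le C\big(N+\tau^{-1}\|v\|_E\big).
$$
For large $\tau$ the last term is absorbed on the left. Using (5) and squaring, we obtain (1). ∎

## 3. Proof of Proposition A

Fix $k$, and write $m=m_k$, $q=q_k$ and $Q=q(x,D,\tau)$.

**The interior estimate.** On the compact set $\{|\xi|^2+\tau^2=1,\ \tau\ge0\}$, every zero of $q(0,\cdot,\cdot)$ has $\tau>0$ and $\xi\ne0$, because $p_k$ is elliptic and $d\varphi_k(0)\neq0$. By (SE) and compactness, for a large constant $M$ the real polynomial
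$$
\ell(x,\xi,\tau)=M|q|^2+\frac\tau i\{\bar q,q\}
$$
is positive on this set when $x=0$. It is homogeneous of degree $2m$ in $(\xi,\tau)$. Plancherel's theorem therefore gives, for some $c>0$,
$$
(\ell(0,D,\tau)w,w)_{L^2}\ge c\|w\|_m^2,\qquad w\in C_c^\infty(\mathbb R^n_+).
$$

Let $Q^*$ be the formal adjoint of $Q$. By Leibniz's rule,
$$
L=MQ^*Q+\tau(Q^*Q-QQ^*)
$$
equals $\ell(x,D,\tau)$ up to an operator of degree at most $2m-1$. So the terms of degree $2m$ in $L-\ell(0,D,\tau)$ have coefficients vanishing at $0$.

Suppose that $w\in C_c^\infty(\mathbb R^n_+)$ is supported in $\{|x|<2r\}$. Integrating by parts until each factor carries at most $m$ derivatives, we get
$$
\big|((L-\ell(0,D,\tau))w,w)_{L^2}\big|\le C(r+\tau^{-1})\|w\|_m^2,
$$
with $C$ independent of $r$. Fix $r$ small and take $\tau$ large. Then
$$
\tfrac c2\|w\|_m^2\le(Lw,w)_{L^2}=(M+\tau)\|Qw\|_0^2-\tau\|Q^*w\|_0^2\le2\tau\|Qw\|_0^2.\tag{6}
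$$

**Lifting the traces.** For $v\in\mathcal D_r$, (3) gives $v=\theta_rv=\theta_rv^0+\theta_rv^1$. By density, (6) applies to $\theta_rv_k^0$. Hence
$$
\tau^{-1/2}\|\theta_rv_k^0\|_m\le C\|Q(v_k-\theta_rv_k^1)\|_0\le C\big(\|Qv_k\|_0+\|v_k^1\|_m\big).
$$
Moreover $\|\theta_rv_k^1\|_m\le C\|v_k^1\|_m\le C|v|_\partial$. Adding these bounds and summing over $k$ proves Proposition A. ∎

## 4. Proof of Proposition B

### 4.1. Changing the weight

For $\varepsilon\ge0$, let $\mathcal A^\varepsilon$ be $\mathcal A$ with $D_t$ replaced by $D_t-i\varepsilon\tau$. Its entries are still homogeneous in $(D,\tau)$, of the same degrees. Put $W=e^{-\varepsilon\tau t}v$. Then
$$
(D_t-i\varepsilon\tau)^lW=e^{-\varepsilon\tau t}D_t^lv.\tag{7}
$$
So if $\mathcal Av=(f,g)$, then $\mathcal A^\varepsilon W=(e^{-\varepsilon\tau t}f,g)$. Since $t\ge0$,
$$
\|\mathcal A^\varepsilon W\|_F\le\|\mathcal Av\|_F,\qquad\|W\|_E\le C_\varepsilon\|v\|_E.\tag{8}
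$$

Let $\mathcal A_0^\varepsilon$ be $\mathcal A^\varepsilon$ with its coefficients frozen at $x=0$. The Fourier transform in $y$ turns it into the operators
$$
A^\varepsilon(\omega)w=\Big(\big(q_k(\omega;D_t-i\varepsilon\tau)w_k\big)_k,\ \Big(\sum_kb_k^j(\omega;D_t-i\varepsilon\tau)w_k(0)\Big)_j\Big),\qquad\omega=(\eta,\tau).
$$
They map $H=H^{m_1}(\mathbb R_+)\times H^{m_2}(\mathbb R_+)$ to $L^2(\mathbb R_+)^2\times\mathbb C^J$, with the usual parameter-free norms. They depend continuously on $\omega$ in operator norm.

### 4.2. The estimate on the half-line

Condition (TC) is equivalent to the following uniqueness statement.

> **(TC′)** Let $\omega\in\Sigma$. If $\kappa_k(\omega;D_t)h_k=0$ for $k=1,2$, and $\sum_kb_k^j(\omega;D_t)h_k(0)=0$ for all $j$, then $h=0$.

Indeed, a solution of $\kappa_k(\omega;D_t)h_k=0$ is determined by its derivatives at $0$ of order less than $\deg\kappa_k$, and these are arbitrary. So the pairing $(f,h_k)\mapsto f(D_t)h_k(0)$ identifies the solution space with the dual of $\mathbb C[z]/(\kappa_k)$. Now (TC) says that the pairs $(b_1^j,b_2^j)$ span $\mathbb C[z]/(\kappa_1)\times\mathbb C[z]/(\kappa_2)$, while (TC′) says that their annihilator is zero.

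**Lemma 3.** *Assume (TC). For every $\omega_0\in\Sigma$ there are $\varepsilon,C>0$ and a neighbourhood $U$ of $\omega_0$ in $\Sigma$ such that*
$$
\|w\|_H\le C\|A^\varepsilon(\omega)w\|,\qquad w\in H,\ \omega\in U.
$$

*Proof.* By norm continuity it suffices to treat $\omega=\omega_0=(\eta_0,\tau_0)$. Choose $\varepsilon>0$ so that neither $q_k(\omega_0;\cdot)$ has a root with $-\varepsilon\tau_0\le\operatorname{Im}z<0$. Then no root lies on the line $\operatorname{Im}z=-\varepsilon\tau_0$. This follows from the choice of $\varepsilon$ if $\tau_0>0$, and from ellipticity if $\tau_0=0$. Consequently
$$
|q_k(\omega_0;z-i\varepsilon\tau_0)|\ge c(1+|z|)^{m_k},\qquad z\in\mathbb R.\tag{9}
$$

Write $A=A^\varepsilon(\omega_0)$. Let $K\subset H$ be the finite-dimensional space of solutions of $q_k(\omega_0;D_t-i\varepsilon\tau_0)g_k=0$, $k=1,2$. If $g\in K$, then $h_k=e^{\varepsilon\tau_0t}g_k$ solves $q_k(\omega_0;D_t)h_k=0$. Since $g_k\in L^2$, the exponential polynomial $h_k$ involves only roots with $\operatorname{Im}z>-\varepsilon\tau_0$, hence only roots with $\operatorname{Im}z\ge0$. Thus $\kappa_k(\omega_0;D_t)h_k=0$. By (7) and (TC′), $A$ is injective on $K$, and so it is bounded below on $K$.

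Now let $w\in H$. Extend $q_k(\omega_0;D_t-i\varepsilon\tau_0)w_k$ by zero to $\mathbb R$, and divide its Fourier transform by the polynomial in (9). Transforming back and restricting to $\mathbb R_+$ gives $w'\in H$ with $\|w'\|_H\le C\|Aw\|$ and $w-w'\in K$. Therefore
$$
\|w\|_H\le\|w'\|_H+C\|A(w-w')\|\le C\|Aw\|.\qquad∎
$$

### 4.3. Constant coefficients

Cover $\Sigma$ by finitely many of the neighbourhoods in Lemma 3, and choose a subordinate smooth partition of unity. Let $\chi$ be one member of the partition, and let $\varepsilon$ be the number attached to its neighbourhood. Let $X$ be the Fourier multiplier in $y$ with symbol
$$
\chi_\tau(\eta)=\chi(\omega/|\omega|),\qquad\omega=(\eta,\tau).
$$
These finitely many operators $X$ sum to the identity. Each has norm at most $1$ for $\|\cdot\|_s$ and $|\cdot|_s$. Each commutes with derivatives, with functions of $t$, and with restriction to $t=0$. Finally, $|\nabla_\eta\chi_\tau|\le C/|\omega|\le C/\tau$.

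Let $W\in E$, and let $Z(\eta,t)$ be the Fourier transform in $y$ of $XW$. For $\eta\in\operatorname{supp}\chi_\tau$, put $\lambda=|\omega|$ and apply Lemma 3 at $\omega/\lambda$ to
$$
w_k(t)=\lambda^{m_k-1/2}Z_k(\eta,t/\lambda).
$$
By homogeneity, the result is
$$
\begin{aligned}
\sum_k\sum_{l\le m_k}\lambda^{m_k-l}\|D_t^lZ_k\|_{L^2(\mathbb R_+)}
&\le C\sum_k\|q_k(\omega;D_t-i\varepsilon\tau)Z_k\|_{L^2(\mathbb R_+)}\\
&\quad+C\sum_j\lambda^{d_j-1/2}\Big|\sum_kb_k^j(\omega;D_t-i\varepsilon\tau)Z_k(\eta,0)\Big|.
\end{aligned}
$$
For all other $\eta$ both sides vanish. Squaring and integrating in $\eta$ gives
$$
\|XW\|_E\le C_0\|\mathcal A_0^\varepsilon XW\|_F=C_0\|X\mathcal A_0^\varepsilon W\|_F.\tag{10}
$$

### 4.4. Variable coefficients

**Lemma 4.** *For $a\in C_c^\infty(\overline{\mathbb R^n_+})$ and an integer $s\ge0$,*
$$
\|X(aw)\|_s\le\|a\|_{L^\infty}\|Xw\|_s+C_{a,s}\,\tau^{-1}\|w\|_s.
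$$

*Proof.* The Fourier transform in $y$ of $X(aw)-aXw$ is
$$
(2\pi)^{1-n}\int\big(\chi_\tau(\eta)-\chi_\tau(\zeta)\big)\,\hat a(\eta-\zeta,t)\,\hat w(\zeta,t)\,d\zeta.
$$
We have $|\chi_\tau(\eta)-\chi_\tau(\zeta)|\le C\tau^{-1}|\eta-\zeta|$ and $\sup_t\int|\zeta|\,|\hat a(\zeta,t)|\,d\zeta<\infty$. Young's inequality gives the case $s=0$.

For general $s$, expand $\tau^{s-|\alpha|}D^\alpha X(aw)$ by Leibniz's rule and apply the case $s=0$ to $X(aD^\alpha w)$. The terms in which a derivative falls on $a$ are bounded by $C\tau^{-1}\|w\|_s$. ∎

Let $W\in\mathcal D_r$. Each component of $(\mathcal A^\varepsilon-\mathcal A_0^\varepsilon)W$ is a sum of terms
$$
a(x)\,\tau^\gamma D^\alpha W_k,\qquad a(0)=0,\qquad\gamma+|\alpha|=m_k-s.
$$
Here $s=0$ for the interior components. For the $j$-th boundary component, $s=d_j$ and the terms are restricted to $t=0$. Because of the support of $W$, we may replace $a$ by $\theta_ra$, and $\|\theta_ra\|_{L^\infty}\le Cr$. The trace inequality (2) and Lemma 4 give
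$$
\|X(\mathcal A^\varepsilon-\mathcal A_0^\varepsilon)W\|_F\le C_1r\|XW\|_E+C_r\tau^{-1}\|W\|_E.\tag{11}
$$

The constants $C_0$ and $C_1$ do not depend on $r$. Fix $r$ so that $C_0C_1r\le\frac12$ for each of the finitely many $X$. Then (10) and (11) yield
$$
\|XW\|_E\le C\big(\|\mathcal A^\varepsilon W\|_F+\tau^{-1}\|W\|_E\big).\tag{12}
$$

Finally, let $v\in\mathcal D_r$ and take $W=e^{-\varepsilon\tau t}v$. By (7), $D_t^lXv_k=(D_t-i\varepsilon\tau)^lXW_k$ on $\{t=0\}$. Using (2), (12) and (8) in turn, we get
$$
|Xv|_\partial\le C\|XW\|_E\le C\big(\|\mathcal Av\|_F+\tau^{-1}\|v\|_E\big).
$$
Summing over the partition of unity proves Proposition B, and completes the proof of Theorem 1. ∎

## 5. Necessity of the transmission condition

**Proof of Theorem 2.** By (4) and (5), which use neither (SE) nor (TC), the estimate (1) implies
$$
|v|_\partial\le C\big(\|\mathcal Av\|_F+\tau^{-1}\|v\|_E\big),\qquad v\in\mathcal D_r,\ \tau\ge\tau_*.\tag{13}
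$$

Fix $\omega_0=(\eta_0,\tau_0)\in\Sigma$, a pair $w\in C_c^\infty([0,\infty))^2$, and $\psi\in C_c^\infty(\mathbb R^{n-1})$ with $\|\psi\|_{L^2}=1$. For $\rho\to\infty$, set
$$
\tau=\rho\tau_0+\sqrt\rho,\qquad
\psi_\rho(y)=\rho^{(n-1)/4}\psi(\sqrt\rho\,y)e^{i\rho y\cdot\eta_0},\qquad
v_k=\rho^{1/2-m_k}\psi_\rho(y)\,w_k(\rho t).
$$
Substitute $\eta=\rho\eta_0+\sqrt\rho\,\zeta$ on the Fourier side. Dominated convergence shows that, for $s\ge0$ and every $\alpha$,
$$
\rho^{-s}|\psi_\rho|_s\to1,\qquad\rho^{-s}\big|\rho^{-|\alpha|}D_y^\alpha\psi_\rho-\eta_0^\alpha\psi_\rho\big|_s\to0.
$$
Since $\tau/\rho\to\tau_0$, it follows that $\|v\|_E$ stays bounded and
$$
|v|_\partial\to\sum_k\sum_{l<m_k}|D_t^lw_k(0)|,\qquad\|\mathcal A_0^0v\|_F\to\|A^0(\omega_0)w\|.
$$

The support of $v$ shrinks to $\{0\}$ and $\tau\to\infty$. The proof of (11) applies with $X=I$, $\varepsilon=0$ and any small fixed radius, so $\|(\mathcal A-\mathcal A_0^0)v\|_F\to0$. Passing to the limit in (13), we find
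$$
\sum_k\sum_{l<m_k}|D_t^lw_k(0)|\le C\|A^0(\omega_0)w\|.\tag{14}
$$
By density, (14) holds for all $w\in H$.

Let $h$ satisfy the hypotheses of (TC′) at $\omega_0$. Take $w=e^{-\delta t}h\in H$ and let $\delta\downarrow0$. The boundary components of $A^0(\omega_0)w$ tend to zero by the assumption on $h$.

For the interior components, note that $h_k$ is a combination of functions $t^le^{izt}$, where $\operatorname{Im}z\ge0$ and $z$ is a root of $q_k(\omega_0;\cdot)$ of multiplicity greater than $l$. By Taylor's formula,
$$
q_k(\omega_0;D_t)\big(e^{izt}\,t^le^{-\delta t}\big)=e^{izt}\sum_{\mu>l}\frac{\partial_z^\mu q_k(\omega_0;z)}{\mu!}\,D_t^\mu\big(t^le^{-\delta t}\big).
$$
Here $|e^{izt}|\le1$, and $\|D_t^\mu(t^le^{-\delta t})\|_{L^2(\mathbb R_+)}=C\delta^{\mu-l-1/2}\to0$. Thus $A^0(\omega_0)w\to0$.

Now (14) gives $D_t^lh_k(0)=0$ for all $l<m_k$, so $h=0$. This proves (TC′), and hence (TC). ∎
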